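\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^\ast}\sum}

\begin{document}

\title{Triple correlations of divisor functions without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blomer's asymptotic formula for averaged triple divisor sums, with a slightly smaller error term. The tools are Voronoi summation and the classical large sieve.
\end{abstract}

\maketitle

\section{Introduction}

Correlations of two values of the divisor function $\tau$ have been understood since the work of Ingham and Estermann. For three values, as in
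$$\sum_{n\leq N}\tau(n)\tau(n+h)\tau(n-h),$$
one usually averages over shifts $h$ of size $H$. Browning \cite{Br} obtained an asymptotic formula for $H\geq N^{3/4+\eps}$. Blomer \cite{Bl} reached $H\geq N^{1/3+\eps}$ and saved a power of $N$. His proof transforms the problem into a sum of Kloosterman sums and applies the Kuznetsov formula. It then needs uniform estimates for Bessel transforms, a fourfold Mellin separation of variables, and the spectral large sieve of Deshouillers and Iwaniec.

We show that these steps can be dispensed with. We begin with the arithmetic consequence, a slightly sharper form of \cite[Corollary 1]{Bl}. Throughout, $W$ is a smooth function supported in $[1,2]$, and $\widehat W(1)=\int W(t)\,dt$ is the value of its Mellin transform at $1$.

\begin{cor}\label{cor1}
Let $1\leq H\leq N/3$, let $k\geq2$, and let $\tau_k$ be the $k$-fold divisor function. Then
\begin{multline*}
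\sum_hW\Bigl(\frac hH\Bigr)\sum_{N\leq n\leq2N}\tau_k(n)\tau(n+h)\tau(n-h)=\widehat W(1)HN\mathcal Q_{k+1}(\log N)\\
+O\Bigl(N^\eps\Bigl(\frac{H^3}{N}+NH^{1/2}+\frac{N^{3/2}}{H^{1/2}}+HN^{1-\frac2{k+2}}\Bigr)\Bigr).
\end{multline*}
The polynomial $\mathcal Q_{k+1}$ depends only on $k$, has degree $k+1$, and has leading coefficient
\begin{equation}\label{euler}
\frac1{(k-1)!}\prod_p\Bigl(1+\frac1p\Bigr)\Bigl(1-\frac1{p^{1+\delta_{p=2}}}\Bigl(1-\frac1{p+1}\Bigr)^k\Bigr).
\end{equation}
\end{cor}

This saves a power of $N$ when $N^{1/3+\eps}\leq H\leq N^{1-\eps}$. As in \cite{Bl}, it is deduced from a result in which $\tau_k$ is replaced by an arbitrary sequence. Let $r_q(n)$ be the Ramanujan sum, let $\gamma$ be Euler's constant, and put
$$\ell_q(u)=\log u+2\gamma-2\log q,\qquad \mathfrak S(n)=\sum_{q\geq1}\frac{r_q(2n)}{q^2}\,\ell_q(n)^2 .$$

\begin{theorem}\label{thm2}
Let $1\leq H\leq N/3$. For any complex numbers $a_n$, $N\leq n\leq 2N$, we have
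\begin{multline*}
\sum_hW\Bigl(\frac hH\Bigr)\sum_{N\leq n\leq2N}a_n\tau(n+h)\tau(n-h)=H\widehat W(1)\sum_{N\leq n\leq2N}a_n\mathfrak S(n)\\
+O\Bigl(N^\eps\Bigl(\frac{H^3}{N^{3/2}}+(HN)^{1/2}+\frac N{H^{1/2}}\Bigr)\|a\|_2\Bigr).
\end{multline*}
The implied constant depends only on $\eps$ and on bounds for finitely many derivatives of $W$.
\end{theorem}

Blomer's main theorem \cite[Theorem 2]{Bl} is this statement with the larger quantity $H^2N^{-1/2}+HN^{1/4}$ in place of $H^3N^{-3/2}$. It is therefore recovered in full.

Here is the idea of the proof. Parseval's identity reduces the theorem to a fourth moment of the sums $\sum\tau(m)e(\alpha m)$ over intervals of length $H$ near a point $x\asymp N$, averaged over $\alpha$ and $x$. If $\alpha$ is close to $a/q$, Voronoi summation produces a dual sum with phases $-\bar am/q\pm y\sqrt m$, where $y\approx2\sqrt x/q$. Since $x$ is averaged, we can treat $y$ as a variable independent of $q$. The classical large sieve then applies to the \emph{square} of the dual sum and imposes the condition $m_1+m_2=m_3+m_4$. The integral over $y$ disposes of the non-diagonal solutions, because the square root is concave.

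To our knowledge, the spectral proof is the only earlier proof of Blomer's theorem. Lin \cite{Li} adapted it to cusp forms for $H\geq N^{2/3+\eps}$, and he too groups the two dual variables by their sum before applying a (spectral) large sieve. Versions of the circle method were applied to related triple sums by L\"u and Xi \cite{LX}, by Singh \cite{Si}, who needs $H\geq N^{1/2+\eps}$, and by Kim \cite{Ki}, who uses pointwise bounds for short exponential sums and needs at least $H\geq N^{2/3+\eps}$.

The individual devices below are familiar. The passage from averaged correlations to exponential sums is used in a similar way in \cite{MRT}, and the step \eqref{sobolev} is in the manner of Gallagher \cite{Ga}. Transforming divisor sums near Farey fractions is the basis of Jutila's method \cite{Ju}. Fourth moments of short sums at a fixed rational frequency were studied in \cite{EV}. The count in Lemma \ref{dual} is a very simple case of the first spacing problem in the Bombieri--Iwaniec method, see \cite{IM}. Our contribution is their combination in Lemma \ref{fourth}, which replaces the spectral theory.

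We write $e(t)=e^{2\pi it}$, and a star restricts a sum to reduced residue classes. The value of $\eps>0$ may change from line to line. Implied constants may depend on $\eps$, on the smooth weights, and in Corollary \ref{cor1} on $k$. We use $\tau_k(n)\ll n^\eps$ freely and assume that $N$ is large.

\section{Analytic preliminaries}

We quote two classical results, from \cite[Theorem 1.7]{Ju} and \cite[Theorem 7.11]{IK} respectively.

\begin{lemma}[Voronoi summation]\label{voronoi}
If $a\bar a\equiv1\pmod q$ and $g\in C_c^\infty(0,\infty)$, then
\begin{multline*}
\sum_m\tau(m)e\Bigl(\frac{am}q\Bigr)g(m)=\frac1q\int\ell_q(u)g(u)\,du\\
+\frac1q\sum_{m\geq1}\tau(m)\int g(u)\Bigl(4e\Bigl(\frac{\bar am}q\Bigr)K_0(2\pi z)-2\pi e\Bigl(-\frac{\bar am}q\Bigr)Y_0(2\pi z)\Bigr)du,
\end{multline*}
where $z=2\sqrt{mu}/q$.
\end{lemma}

\begin{lemma}[Large sieve]\label{sieve}
If $R,L\geq1$ and the complex numbers $b_k$ are supported on an interval of length $L$, then
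$$\sum_{q\leq R}\ \sumstar_{a\bmod q}\Bigl|\sum_kb_ke\Bigl(\frac{ak}q\Bigr)\Bigr|^2\ll(R^2+L)\sum_k|b_k|^2.$$
\end{lemma}

About the Bessel functions we need only the following. For $z\geq1$ one has $K_0(2\pi z)\ll z^{-3}$ and
\begin{equation}\label{hankel}
\begin{gathered}
-2\pi Y_0(2\pi z)=z^{-1/2}\sum_\pm\omega_\pm(z)e(\pm z),\\
\omega_\pm^{(j)}(z)\ll_jz^{-j}\quad(j\geq0),\qquad\omega_\pm(z)=c_\pm+O(z^{-1}),
\end{gathered}
\end{equation}
with constants $c_\pm$. Indeed, by Hankel's formula \cite[\S7.2]{Wa}, $\omega_\pm(z)$ is a constant multiple of $\int_0^\infty e^{-t}t^{-1/2}(1\pm it/(4\pi z))^{-1/2}dt$.

We also use integration by parts in the following form. Let $g$ be supported in an interval of length $O(H)$, with $g^{(j)}\ll_jH^{-j}$ for $j\geq0$. Let $\phi$ be real, and suppose that on this interval $|\phi'|\gg\lambda$ and $\phi^{(j)}\ll_j\lambda H^{1-j}$ for $j\geq2$. Then $(1/\phi')^{(j)}\ll_j\lambda^{-1}H^{-j}$, so each integration by parts gains a factor $H\lambda$, and
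\begin{equation}\label{parts}
\int g(u)e(\phi(u))\,du\ll_AH(H\lambda)^{-A}\qquad(A\geq0).
\end{equation}

The next lemma is the source of all our savings.

\begin{lemma}\label{dual}
Let $K,L,R\geq1$ and $Y>0$. Let $\mathcal I\subseteq[1,K]$ be a set of integers contained in an interval of length $L$. For any complex numbers $b_m$,
\begin{multline*}
\sum_{q\leq R}\ \sumstar_{a\bmod q}\int_{-Y}^Y\Bigl|\sum_{m\in\mathcal I}b_me\Bigl(\frac{am}q+y\sqrt m\Bigr)\Bigr|^4dy\\
\ll(R^2+L)\bigl(LY+K^{3/2}\log^22K\bigr)\sum_{m\in\mathcal I}|b_m|^4.
\end{multline*}
\end{lemma}

\begin{proof}
The square of the inner sum is a linear combination of the $e(ak/q)$, where $k=m_1+m_2$ lies in an interval of length $2L$. Apply Lemma \ref{sieve} for each $y$, expand, and integrate over $y$. The left side is then
$$\ll(R^2+L)\sum_{m_1+m_2=m_3+m_4}|b_{m_1}b_{m_2}b_{m_3}b_{m_4}|\min\bigl(Y,|\Phi|^{-1}\bigr),$$
where $m_i\in\mathcal I$ and $\Phi=\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}$. By the arithmetic-geometric mean inequality and symmetry, we may replace the product of the coefficients by $|b_{m_1}|^4$. Write $m_3=m_1+r$ and $m_4=m_1+s$, so that $m_2=m_1+r+s$. Then
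$$|\Phi|=\frac14\Bigl|\int_0^r\!\!\int_0^s(m_1+t+t')^{-3/2}dt\,dt'\Bigr|\geq\frac{|rs|}{4K^{3/2}}.$$
For fixed $m_1$, the $O(L)$ pairs with $rs=0$ contribute $O(LY)$. The others contribute $\ll K^{3/2}\sum_{1\leq r,s\leq K}(rs)^{-1}\ll K^{3/2}\log^22K$.
\end{proof}

We now apply this to short exponential sums. Suppose that $1\leq H\leq N/100$, and put $Q=H^{1/2}$ and $\mathcal X=[N/2,3N]$. For a fixed smooth function $w$ supported in $[-3,3]$ and for $x\in\mathcal X$, let
$$w_x(u)=w\Bigl(\frac{u-x}H\Bigr).$$
This function is supported in $[N/3,4N]$. Define
\begin{gather*}
F(x,\alpha)=\sum_m\tau(m)w_x(m)e(\alpha m),\qquad T_q(x,\eta)=\frac1q\int\ell_q(u)w_x(u)e(\eta u)\,du,\\
B_{a,q}(x,\eta)=F\Bigl(x,\frac aq+\eta\Bigr)-T_q(x,\eta).
\end{gather*}

\begin{lemma}\label{fourth}
For $1\leq R\leq P\leq4Q$ we have
$$\sum_{R\leq q<2R}\ \sumstar_{a\bmod q}\int_{\mathcal X}\int_{|\eta|\leq P/(RH)}|B_{a,q}(x,\eta)|^4\,d\eta\,dx\ll N^{1+\eps}(H^2+N)\frac{P^2}H.$$
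\end{lemma}

\begin{proof}
Apply Lemma \ref{voronoi} with $g(u)=w_x(u)e(\eta u)$. Since $q<8Q<N^{1/2}$, we have $z=2\sqrt{mu}/q\geq1$. The terms with $K_0$ contribute $\ll Hq^2N^{-3/2}\ll H^{1/2}$. Hence by \eqref{hankel},
\begin{multline}\label{B1}
B_{a,q}(x,\eta)=\frac1q\sum_\pm\sum_{m\geq1}\tau(m)e\Bigl(-\frac{\bar am}q\Bigr)\int w_x(u)\frac{\omega_\pm(z)}{z^{1/2}}e(\eta u\pm z)\,du\\
+O(H^{1/2}).
\end{multline}

\emph{Step 1: only one block of values of $m$ matters.} Let $Z=N^\delta$, where $\delta>0$ is fixed and so small that bounded powers of $Z$ can be absorbed into $N^\eps$. Put
$$K=\frac{ZNP^2}{H^2},\qquad L=Z+\frac{KR}P,\qquad\mu(u)=q^2\eta^2u .$$
As $q|\eta|\leq2P/H$ and $P^2\leq16H$, we have for $|u-x|\leq3H$
\begin{equation}\label{sizes}
\mu(u)\leq16K/Z,\qquad\mu(u)=\mu(x)+O(1),\qquad KH/N\leq16Z.
\end{equation}
The amplitude $w_x(u)z^{-1/2}\omega_\pm(z)$ in \eqref{B1} has $j$-th derivative $O(H^{-j})$. The phase $\phi(u)=\eta u\pm2\sqrt{mu}/q$ satisfies
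$$|\phi'(u)|\geq\frac{|\sqrt m-\sqrt{\mu(u)}|}{q\sqrt u},\qquad\phi^{(j)}(u)\ll_j\frac{\sqrt m}{R\sqrt N}\cdot\frac HN\cdot H^{1-j}\quad(j\geq2).$$
By \eqref{sizes}, the bound \eqref{parts} therefore applies in the following two cases.
\begin{itemize}
\item If $m>K$, take $\lambda=\sqrt m/(R\sqrt N)$. Then $H\lambda\geq(Zm/K)^{1/2}$.
\item If $m\leq K$ and $|m-\mu(x)|>L$, take $\lambda=L/(R\sqrt{KN})$. The condition on the higher derivatives holds because $KH/N\ll L$, and $H\lambda\geq Z^{1/2}$.
\end{itemize}
With $A$ large, the absolute values of all these terms add up to $O(1)$. So we may restrict \eqref{B1} to $m\in\mathcal I_\nu$, where
$$\mathcal I_\nu=\{1\leq m\leq K:|m-\nu L|\leq2L\},\qquad\nu=\lfloor\mu(x)/L\rfloor .$$
After that we replace $\omega_\pm(z)$ by $c_\pm$, with an error
$$\ll\frac Hq\sum_{m\leq K}\tau(m)\Bigl(\frac q{\sqrt{mN}}\Bigr)^{3/2}\ll N^\eps\Bigl(\frac{HRP}N\Bigr)^{1/2}\ll N^\eps H^{1/2}.$$
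For every integer $\nu\geq0$ define
\begin{align*}
G_\nu(\theta,y)&=\sum_{m\in\mathcal I_\nu}\frac{\tau(m)}{m^{1/4}}\,e(\theta m+y\sqrt m),\\
f_{\nu,\pm}(u)&=\frac{w_x(u)}{q^{1/2}u^{1/4}}\,G_\nu\Bigl(-\frac{\bar a}q,\pm\frac{2\sqrt u}q\Bigr).
\end{align*}
Note that $G_\nu$ does not depend on $a$, $q$, $x$ or $\eta$. Bounding the one relevant block by the sum over all blocks, we obtain
\begin{equation}\label{B2}
|B_{a,q}(x,\eta)|^4\ll N^\eps H^2+\sum_\pm\sum_{\nu\geq0}\Bigl|\int f_{\nu,\pm}(u)e(\eta u)\,du\Bigr|^4.
\end{equation}
The first term contributes $\ll N^{1+\eps}H^2\cdot RP/H$ to the left side of the lemma, which is acceptable. If $K<1$, all blocks are empty and we are done. Assume from now on that $K\geq1$.

\emph{Step 2: the averages over $\eta$ and $x$.} If $f$ is supported in an interval of length $6H$, the Plancherel theorem and the inequalities of Young and H\"older give
$$\int_{\mathbb R}\Bigl|\int f(u)e(\eta u)\,du\Bigr|^4d\eta=\|f*f\|_2^2\leq\|f\|_1^2\|f\|_2^2\ll H^2\|f\|_4^4.$$
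Next put $Y=4\sqrt N/R$. Integrating over $x$ and substituting $y=\pm2\sqrt u/q$, we get
\begin{align*}
\int_{\mathcal X}\|f_{\nu,\pm}\|_4^4\,dx&\ll\frac H{R^2N}\int_{N/3}^{4N}\Bigl|G_\nu\Bigl(-\frac{\bar a}q,\pm\frac{2\sqrt u}q\Bigr)\Bigr|^4du\\
&\ll\frac H{R^2Y}\int_{-Y}^Y\Bigl|G_\nu\Bigl(-\frac{\bar a}q,y\Bigr)\Bigr|^4dy.
\end{align*}

\emph{Step 3: the average over $a$ and $q$.} The map $a\mapsto-\bar a$ permutes the reduced residues, so Lemma \ref{dual} applies to each $G_\nu$, with $2R$ and $4L$ in place of $R$ and $L$. Each $m$ lies in at most five blocks, and $\sum_{m\leq K}\tau(m)^4/m\ll N^\eps$. Thus the second term of \eqref{B2} contributes
\begin{equation}\label{B3}
\ll N^\eps\frac{H^3}{R^2}(R^2+L)\Bigl(L+\frac{K^{3/2}}Y\Bigr).
\end{equation}
Here
$$\frac{K^{3/2}}Y=\frac{KR}P\cdot\frac{Z^{1/2}P^2}{4H}\leq4Z^{1/2}L,\qquad L\leq2ZK,\qquad\frac LR\leq Z+\frac KP.$$
Since $K\geq1$, it follows that \eqref{B3} is
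$$\ll N^\eps H^3\Bigl(L+\frac{L^2}{R^2}\Bigr)\ll N^\eps H^3\Bigl(K+\frac{K^2}{P^2}\Bigr)\ll N^{1+\eps}(H^2+N)\frac{P^2}H.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $S(n)=\sum_hW(h/H)\tau(n+h)\tau(n-h)$. By the Cauchy--Schwarz inequality it suffices to show that
\begin{equation}\label{goal}
\sum_{N\leq n\leq2N}\bigl|S(n)-H\widehat W(1)\mathfrak S(n)\bigr|^2\ll N^\eps\Bigl(\frac{H^6}{N^3}+HN+\frac{N^2}H\Bigr).
\end{equation}
From $|r_q(2n)|\leq(q,2n)$ we have, for $N\leq n\leq 2N$,
\begin{equation}\label{tail}
\sum_{q\geq X}\frac{|r_q(2n)|}{q^2}\log^2(qN)\ll\frac{N^\eps}X\qquad(1\leq X\leq N).
\end{equation}
In particular $\mathfrak S(n)\ll N^\eps$, so \eqref{goal} is trivial if $H>N/100$. We assume $H\leq N/100$ and keep the notation of Lemma \ref{fourth}.

\emph{Step 1: weights independent of $n$.} For smooth $v,w$ supported in $[-3,3]$ and $x\in\mathcal X$, put
\begin{align*}
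E_{v,w}(n,x)={}&\sum_h\tau(n+h)\tau(n-h)v_x(n+h)w_x(n-h)\\
&-\sum_{q\leq Q}\frac{r_q(2n)}{q^2}\int\ell_q(n+h)\ell_q(n-h)v_x(n+h)w_x(n-h)\,dh.
\end{align*}
Fix a smooth $V$ supported in $[-3,3]$ that equals $1$ on $[-2,-1]$, and let $N\leq n\leq2N$. For $h\leq2H$ and $q\leq Q$ the linear terms in the Taylor expansion cancel, giving
$$\ell_q(n+h)\ell_q(n-h)=\ell_q(n)^2+O(H^2N^{-2}\log N)\qquad(h\geq0).$$
Together with \eqref{tail}, this shows that
$$S(n)-H\widehat W(1)\mathfrak S(n)=E_{W,V}(n,n)+O\bigl(N^\eps(H^3N^{-2}+H^{1/2})\bigr).$$
The error term is acceptable for \eqref{goal}.

We have $E_{W,V}(n,n-3H)=0$, since for $x=n-3H$ the arguments of $W$ and $V$ add up to $6$. Also $\partial_xE_{W,V}=-H^{-1}(E_{W',V}+E_{W,V'})$. Integrating over $n-3H\leq x\leq n$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{sobolev}
|E_{W,V}(n,n)|^2\leq\frac3H\int_{\mathcal X}|E_{W',V}(n,x)+E_{W,V'}(n,x)|^2\,dx.
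\end{equation}
The expression $E_{v,w}$ is bilinear and symmetric in $v$ and $w$, so $4E_{v,w}=E_{v+w,v+w}-E_{v-w,v-w}$. Hence \eqref{goal} follows once we prove, for each fixed $w$, that
\begin{equation}\label{goal2}
\int_{\mathcal X}\sum_n|E_{w,w}(n,x)|^2\,dx\ll N^{1+\eps}(H^2+N).
\end{equation}

\emph{Step 2: Parseval's identity.} Consider the $1$-periodic function
$$D(x,\alpha)=F(x,\alpha)^2-\sum_{r\leq Q}\ \sum_{\substack{b\in\mathbb Z\\(b,r)=1}}T_r\Bigl(x,\alpha-\frac br\Bigr)^2.$$
Two integrations by parts give
\begin{equation}\label{T}
T_r(x,\eta)\ll\frac{H\log N}{r(1+H|\eta|)^2}\qquad(r\leq Q),
\end{equation}
so the series converges uniformly. Unfolding the sum over $b$ and using Fourier inversion, we see that $\int_0^1D(x,\alpha)e(-2n\alpha)\,d\alpha=E_{w,w}(n,x)$. Therefore
\begin{equation}\label{parseval}
\sum_n|E_{w,w}(n,x)|^2\leq\int_0^1|D(x,\alpha)|^2\,d\alpha.
\end{equation}

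\emph{Step 3: the Farey dissection.} Dissect $\mathbb R$ at the mediants of consecutive reduced fractions with denominator at most $Q$. The arc around $a/q$ extends on each side to a distance between $1/(2qQ)$ and $1/(qQ)$. Let $\alpha=a/q+\eta$ lie on this arc.

Every other fraction $b/r$ with $r\leq Q$ satisfies $|\alpha-b/r|\geq1/(2rQ)$, that is, $rH|\alpha-b/r|\geq Q/2$. By \eqref{T}, its term in $D$ is
$$\ll H(\log N)^2(1+H|\alpha-b/r|)^{-2}.$$
The fractions are $1/H$-separated, so these terms add up to $O(H\log^2N)$. Suppressing the arguments, we obtain
$$D=B_{a,q}^2+2T_qB_{a,q}+O(H\log^2N).$$
Put $\Lambda=q(1+H|\eta|)$. Then $1\leq\Lambda\leq2Q$, and $T_q\ll H\Lambda^{-1}\log N$ by \eqref{T}. Using $H/\Lambda^2\geq1/4$ and $2H|B_{a,q}|^2\leq H^2+|B_{a,q}|^4$, we conclude that
$$|D|^2\ll N^\eps\Bigl(|B_{a,q}|^4+\frac{H^2}{\Lambda^2}|B_{a,q}|^2+H^2\Bigr)\ll N^\eps\frac H{\Lambda^2}\bigl(|B_{a,q}|^4+H^2\bigr).$$

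Finally, split one period into the $O(\log^2N)$ sets on which $R\leq q<2R$ and $P/2<\Lambda\leq P$, where $R$ and $P$ are powers of $2$ with $1\leq R\leq P\leq4Q$. On such a set $|\eta|\leq P/(RH)$, so its measure is $O(P^2/H)$. By Lemma \ref{fourth}, its contribution to $\int_{\mathcal X}\int_0^1|D|^2\,d\alpha\,dx$ is
$$\ll N^\eps\frac H{P^2}\cdot N(H^2+N)\frac{P^2}H=N^{1+\eps}(H^2+N).$$
In view of \eqref{parseval}, this proves \eqref{goal2} and hence Theorem \ref{thm2}. \qed

\section{Proof of Corollary \ref{cor1}}

This deduction is routine and follows the lines of \cite[Section 4]{Bl}. Take $a_n=\tau_k(n)$ in Theorem \ref{thm2}, so that $\|a\|_2\ll N^{1/2+\eps}$. It remains to evaluate $\sum_{N\leq n\leq2N}\tau_k(n)\mathfrak S(n)$.

Ramanujan's identity $\sum_qr_q(m)q^{-1-s}=\zeta(1+s)^{-1}\sum_{d\mid m}d^{-s}$ gives
$$\mathfrak S(n)=\frac{\partial^2}{\partial z^2}\Bigl(\frac{e^{2\gamma z}n^z}{\zeta(2+2z)}\sum_{d\mid2n}d^{-1-2z}\Bigr)\Big|_{z=0}.$$
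Computing the Euler factors by the binomial theorem, we get for $\Re s>1$
$$\mathcal D(s):=\sum_n\frac{\tau_k(n)\mathfrak S(n)}{n^s}=\frac{\partial^2}{\partial z^2}\bigl(\zeta(s-z)^kU(s-z,z)\bigr)\Big|_{z=0},$$
where, with $\beta_p=p^{-1-2z}$,
$$U(s,z)=\frac{e^{2\gamma z}}{\zeta(2+2z)}\prod_p\frac1{1-\beta_p}\Bigl(1-\beta_p^{1+\delta_{p=2}}\Bigl(\frac{1-p^{-s}}{1-\beta_pp^{-s}}\Bigr)^k\Bigr).$$
For $\Re s\geq\eps/2$ and $|z|\leq\eps/8$, the factor at an odd prime is $1+O(p^{-1-\eps/4})$, so $U$ is holomorphic and bounded there. Hence $\mathcal D$ continues to $\Re s\geq\eps$. Its only pole is at $s=1$, with leading term $k(k+1)U(1,0)(s-1)^{-k-2}$. By the convexity bound for $\zeta$ and Cauchy's formula,
$$\mathcal D(\sigma+it)\ll|t|^{k(1-\sigma)/2+O(\eps)}\qquad(\eps\leq\sigma\leq1+\eps,\ |t|\geq1).$$

Apply Perron's formula, truncated at height $T=N^{2/(k+2)}$, and move the contour to $\Re s=\eps$. This gives
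$$\sum_{N\leq n\leq2N}\tau_k(n)\mathfrak S(n)=\operatorname*{Res}_{s=1}\ \mathcal D(s)\frac{(2N)^s-N^s}s+O\Bigl(N^\eps\Bigl(\frac NT+T^{k/2}\Bigr)\Bigr).$$
The error is $O(N^{1-2/(k+2)+\eps})$. The residue equals $N\mathcal Q_{k+1}(\log N)$ for a polynomial of degree $k+1$ with leading coefficient $U(1,0)/(k-1)!$, which is \eqref{euler}. \qed

\end{document}
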